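# The full range of the $b\to s\gamma$ dipole coefficients in the MSSM with a stable vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how large the Wilson coefficients (WCs) $C_7(\mu_b)$ and $C'_7(\mu_b)$ can be at leading order (LO) in the MSSM with general quark-flavour violation (QFV). A scan by Eberl, Hidaka, Ginina and Ishikawa reached $C_7^{\rm MSSM}\simeq\pm0.05$ and $C'_7\simeq-0.08$. Under the same constraints, with absolute vacuum stability required in addition, we find:

1. Every real pair $(C_7,C'_7)$ with $C_7\le0$ allowed by $B(B\to X_s\gamma)$ is realised. In particular $|C'_7|$ reaches $0.346$, the largest value this rate permits, and $C_7^{\rm MSSM}$ reaches $0.325$.
2. The values $C'_7=\pm0.08$ and $\pm0.04$ are obtained with no squark or gluino mass parameter below 3.6 TeV and 5.0 TeV, respectively.
3. For arbitrary flavour mixing and Yukawa couplings up to one, the chirally enhanced sparticle loops obey $|C_7^{\rm MSSM}|,|C'_7|\le10.3\,({\rm TeV}/M)^2$, where $M\ge3.6$ TeV is a lower limit on the sparticle mass parameters.

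Our examples have a hierarchical scalar spectrum outside the scanned ranges. We prove that their electroweak vacuum is a global minimum of the full tree-level potential.

## 1 Introduction

Supersymmetry (SUSY) remains a leading candidate for physics beyond the Standard Model (SM), and rare decays can probe sparticles too heavy for the LHC. The transition $b\to s\gamma$ is well suited to this. Its right-handed coefficient $C'_7$ nearly vanishes in the SM, and Belle II and LHCb will measure both WCs precisely.

Eberl, Hidaka, Ginina and Ishikawa [1] scanned the MSSM with general QFV under constraints from meson data, the LHC and vacuum stability. They found $C_7^{\rm MSSM}$ up to $\pm0.05$ and $C'_7$ down to $-0.08$. The latter value occurs near a benchmark with a squark of 0.84 TeV.

The one-loop amplitudes [2,3] and their chirally enhanced corrections [4] are well known. A dominant $C'_7$ was proposed in [5], with gluinos and squarks of 350–500 GeV, which the LHC has since excluded. Necessary stability conditions for QFV trilinear couplings were derived in [6], and metastability was studied in [7]. Ref. [8] observed that the metastability limit weakens for a heavy pseudoscalar Higgs boson, and we build on this observation. The stabilisation of large trilinear terms by quartic couplings is discussed in [9,10]. Vacuum stability was turned into a sparticle mass limit for the muon $g-2$ in [11].

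A scan, however, gives no upper bound, and necessary conditions do not establish stability. To our knowledge, neither the attainable range of the WCs nor its dependence on the sparticle mass scale has been determined for a stable vacuum. We address both questions.

As in [1], we assume R-parity, real SUSY parameters and a neutralino as the lightest sparticle. We use one-loop matching, leading-logarithmic QCD running and the tree-level potential. The small phase of $V_{tb}V_{ts}^*$ is neglected.

Section 2 fixes the notation. Section 3 gives the stability conditions and our parameter families. The WCs are analysed in Section 4, and Section 5 concludes. Appendix A treats the constraints, and Appendices B and C contain two proofs.

## 2 Squark mass matrices and the scalar potential

Let $Q,L$ be the sfermion doublets and $U,D,E$ the right-handed sfermions, with soft mass matrices $M_f^2$. We write both Higgs doublets $\Phi_{1,2}$ with hypercharge $1/2$. Their vacuum values are $v\cos\beta$ and $v\sin\beta$, with $v=174.1$ GeV. The right-left blocks of the down- and up-squark mass matrices are $vX_D$ and $vX_U$, where

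$$X_D=T_D\cos\beta-\mu Y_D\sin\beta,\qquad X_U=T_U\sin\beta-\mu Y_U\cos\beta .\tag{1}$$

Here $T_f$ are the trilinear couplings and $Y_f$ the superpotential Yukawa matrices. Rows carry the right-handed index, and $\|\cdot\|$ denotes the operator norm. We abbreviate

$$c=-\cos2\beta,\qquad \lambda=(g^2+g'^2)/8,\qquad \delta=\Phi_2-\tan\beta\,\Phi_1 .$$

Define the doublet $J_1=D^\dagger Y_DQ+E^\dagger Y_EL$, and let $J_2$ be the doublet conjugate to $U^\dagger Y_UQ$. Let $K_{1,2}$ be the same expressions with $Y\to T$. The potential is

$$V=|\mu\Phi_2-J_1|^2+|\mu\Phi_1-J_2|^2+|Y_D\Phi_1^\dagger Q|^2+V_F'+V_D+V_H+\sum_f f^\dagger M_f^2f+2\,{\rm Re}(\Phi_1^\dagger K_1+\Phi_2^\dagger K_2).\tag{2}$$

The term $V_F'\ge0$ collects the remaining F-terms, and $V_D$ the D-terms. The minimisation conditions fix the soft Higgs terms $V_H$:

$$V_H+\mu^2(|\Phi_1|^2+|\Phi_2|^2)=m_A^2\cos^2\!\beta\,|\delta|^2-\tfrac12c\,m_Z^2(|\Phi_2|^2-|\Phi_1|^2).\tag{3}$$

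The electroweak vacuum has energy $V_0=-\lambda c^2v^4$. We call it *stable* if $V\ge V_0$ for all values of all scalar fields. At the TeV scale we use $g^2=0.40$ and $g'^2=0.132$.

## 3 Stable parameter region

**A necessary condition.** Let $f=D,U$, let the squark soft masses exceed 1 TeV, and let $\|Y_f\|\le\bar Y_f\le1$. In a stable vacuum, all unit flavour vectors $p,q$ satisfy

$$|p^\dagger X_fq|^2\le\tfrac12r_f^2\,S,\qquad S=p^\dagger M_f^2p+q^\dagger M_Q^2q,\tag{4}$$

$$r_f^2=4\Big[\bar Y_f^2\beta_f^2\pm\lambda c+c\sqrt{\lambda(\lambda+\bar Y_f^2)}\Big].\tag{5}$$

For $f=D$ take $\beta_f=\cos\beta$ and the upper sign. For $f=U$ take $\beta_f=\sin\beta$ and the lower sign.

To see this, set $\Phi_1=(0,h\cos\beta)$ and $\delta=0$. Give the left- and right-handed squarks of type $f$ the values $\phi q$ and $\phi p$ in one colour, with the phase that makes the cubic term negative. The colour D-term vanishes, and (2) gives

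$$V-V_0\le\lambda c^2(h^2-v^2)^2+\phi^2\big[S-2|p^\dagger X_fq|h+2(\bar Y_f^2\beta_f^2\pm\lambda c)h^2\big]+(\lambda+\bar Y_f^2)\phi^4 .$$

Choose $\phi^2=ch^2\sqrt{\lambda/(\lambda+\bar Y_f^2)}$. For $h\ge v$ the right side is at most $\phi^2[S-2|p^\dagger X_fq|h+r_f^2h^2/2]$. Setting $h^2=2S/r_f^2$ yields (4).

For $\tan\beta\ge3$ one finds $r_D\le0.743$ for $\bar Y_D=0.1$ and $r_D\le1.22$ for $\bar Y_D=1$. For $\bar Y_U=1$ one finds $r_U\le2.2$.

**A sufficient condition.** Let $\tan\beta\ge3$, $m\ge1.5$ TeV, $g^2\ge0.39$ and $g'^2\ge0.13$. Put $A=X_D(Y_D\cos\beta)^{-1}$. The vacuum is stable if

$$\begin{gathered}M_Q^2,\,M_D^2\ge m^2,\qquad M_U^2,\,M_L^2,\,M_E^2\ge\Lambda^2,\qquad m_A^2\cos^2\!\beta-\mu^2/\sin^2\!\beta\ge\Lambda^2,\\ T_U=\mu\cot\beta\,Y_U,\qquad T_E=\mu\tan\beta\,Y_E,\\ \|X_D\|\le0.535\,m,\qquad \Lambda\ge\max(50\,m,\;1.5\|A\|).\end{gathered}\tag{6}$$

The proof is in Appendix B. The light scalars all have positive hypercharge when written as components of chiral superfields, so their D-terms cannot cancel. The allowed size of $X_D$ is then set by the gauge couplings. For a degenerate spectrum, by contrast, the bounds of [6] limit its QFV entries to about $m\,m_b/v$.

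**The parameter families.** We take the parameters of Table 1, defined at the scale $m$. In the basis of the physical $s$ and $b$ quarks we set

$$X_D=m\begin{pmatrix}x_s&x'\\x&0\end{pmatrix},\tag{7}$$

with no first-generation entries.

*Table 1. Parameter families. The couplings $T_U$ and $T_E$ are as in (6).*

| | Parameters |
|---|---|
| Light sector | $M_Q^2=M_D^2=m^2\mathbf 1$, $M_3=m$, $M_1=0.95m$, $\mu=M_2=10m$ |
| Heavy sector | $M_U^2=M_L^2=M_E^2=\Lambda^2\mathbf 1$, $m_A^2\cos^2\beta=\Lambda^2+\mu^2/\sin^2\beta$, $\Lambda=(80\ {\rm TeV})^2/m$ |
| $\tan\beta$ | between 3 and 10, chosen to fit $m_{h^0}$ |
| Family F1 | $m=1.65$ TeV; $\lvert x\rvert,\lvert x'\rvert\le0.48$; $x_s=-0.1$ if $xx'>0$, otherwise $x_s=0.1$ |
| Family F2 | $1.65\le m/{\rm TeV}\le7$; $x=x_s=0$; $\lvert x'\rvert\le0.535$ |

We include the gluino correction to the quark masses [4,10]. With $y={\rm diag}(m_d,m_s,m_b)/v$, the observed masses are reproduced by

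$$Y_D\cos\beta=y+\epsilon X_D/m,\qquad \epsilon=\alpha_s/3\pi .\tag{8}$$

Equation (1) then fixes $T_D$.

Both families satisfy (6).

- **F1.** Here $\|X_D\|\le0.533m$, $\epsilon=8.9\times10^{-3}$, $y_b=0.0137$ and $y_s=2.5\times10^{-4}$. The $s$–$b$ block of (8) has norm at most $0.0185$ and determinant $(y_s+\epsilon x_s)y_b-\epsilon^2xx'$. Our choice of $x_s$ gives the two terms the same sign, so the determinant is at least $8.7\times10^{-6}$ in magnitude. Hence $1.5\|A\|\le2.9\times10^3$ TeV, while $\Lambda=3.9\times10^3$ TeV.
- **F2.** Here $\|A\|=|x'|m/y_b\le43m$, while $\Lambda\ge130m$.

## 4 WCs $C_7(\mu_b)$ and $C'_7(\mu_b)$ in the MSSM with QFV

We use

$$H_{\rm eff}=-\frac{V_{tb}V_{ts}^*}{v^2}\sum_i(C_iO_i+C'_iO'_i),\qquad O_7=\frac{e\,m_b}{16\pi^2}\bar s_L\sigma^{\mu\nu}b_RF_{\mu\nu}.$$

The operator $O_8$ is the gluonic analogue of $O_7$, and primes exchange $L$ and $R$.

Consider a loop with a fermion of mass $M_F$ and a scalar of squared mass $s$, coupled to the two quarks with strengths $n_L$ and $n_R$. In Feynman-parameter form, its internal chirality flip gives [2]

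$$\delta C^{(\prime)}=\pm\frac{v^2}{V_{tb}V_{ts}^*m_b}\,\frac{n_Ln_RM_F}{2}\int_0^1dz\,\frac{Q_Sz(1-z)-Q_F(1-z)^2}{zs+(1-z)M_F^2}.\tag{9}$$

The overall sign is a phase convention. For colourless fermions, $(Q_S,Q_F)$ are the electric charges in $C_7$ and $(1,0)$ in $C_8$. For the gluino $n_Ln_R=2g_s^2$, and $(Q_S,Q_F)$ equals $(-4/9,0)$ in $C_7$ and $(-1/6,3/2)$ in $C_8$. Flips on an external leg are suppressed by $m_b/v$ and are omitted.

We work to first order in $v$ over the sparticle masses and to all orders in the mixing within $M_Q^2$ and $M_D^2$. Put $R_f=[zM_f^2+(1-z)M_F^2]^{-1}$ and $N=v^3/(|V_{tb}V_{ts}|m_b)$. The gluino loop gives

$$C'_i=\pm Ng_s^2M_3\int_0^1dz\,w_i(z)\,[R_DX_DR_Q]_{23},\tag{10}$$

$$w_7=\tfrac49z^2(1-z),\qquad w_8=\tfrac16z^2(1-z)+\tfrac32z(1-z)^2 .$$

The unprimed coefficients involve the $32$ element. The weights integrate to $1/27$ and $5/36$.

The evolution from the matching scale $M$ to $\mu_b=4.8$ GeV is [12]

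$$C_7(\mu_b)=E_7C_7(M)+\tfrac83(E_8-E_7)C_8(M),\tag{11}$$

for the SUSY part of either chirality. Here $E_7=\eta_6^{16/21}\eta_5^{16/23}$ and $E_8=\eta_6^{14/21}\eta_5^{14/23}$, with $\eta_6=\alpha_s(M)/\alpha_s(160\ {\rm GeV})$ and $\eta_5=\alpha_s(160\ {\rm GeV})/\alpha_s(\mu_b)=0.5085$. We take $\alpha_s(160\ {\rm GeV})=0.1087$, $m_b(160\ {\rm GeV})=2.75$ GeV and $|V_{tb}V_{ts}|=0.041$.

### The attainable range

In our families $R_D=R_Q=1/m^2$. Equations (10) and (11) give, up to the conventional sign,

$$C_7^{\rm MSSM}(\mu_b)=\frac{k\,x}{m^2},\qquad C'_7(\mu_b)=\frac{k\,x'}{m^2},\qquad k=Ng_s^2\Big[\frac{E_7}{27}+\frac{10}{27}(E_8-E_7)\Big].\tag{12}$$

Table 2 lists $k$. The other loops change (12) by less than 1% (Appendix A).

*Table 2. Running parameters and the coefficient $k$.*

| $M$ [TeV] | $\alpha_s(M)$ | $m_b(M)$ [GeV] | $E_7$ | $E_8$ | $k$ [TeV$^2$] |
|---|---|---|---|---|---|
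| 1.65 | 0.0842 | 2.377 | 0.5143 | 0.5589 | 2.04 |
| 3.6 | 0.0783 | 2.281 | 0.4867 | 0.5326 | 1.94 |
| 5.0 | 0.0761 | 2.243 | 0.4761 | 0.5224 | 1.91 |
| 7.0 | 0.0740 | 2.207 | 0.4658 | 0.5125 | 1.87 |

For F1 we have $0.48\,k/m^2=0.359$. **F1 therefore covers the whole square $|C_7^{\rm MSSM}|,|C'_7|\le0.35$ with a stable vacuum.** Among the constraints of [1], only the inclusive decay rates restrict this square (Appendix A).

At LO, $B(B\to X_s\gamma)\propto C_7^2+C_7'^2$. We normalise it to $3.40\times10^{-4}$ [13] at $C_7^{\rm SM}=-0.325$. The window $(3.32\pm0.54)\times10^{-4}$ of [1] then becomes

$$0.294\le\sqrt{C_7^2+C_7'^2}\le0.346 .\tag{13}$$

The half of this annulus with $C_7\le0$ lies in the square, and it also satisfies the $B\to X_s\ell^+\ell^-$ constraint. Hence all of it is realised, with every photon polarisation from purely left-handed to purely right-handed.

No model can exceed $|C'_7|=0.346$ without violating (13), so this range of $C'_7$ is optimal. It is more than four times the extreme value of [1]. The largest $C_7^{\rm MSSM}$ in the half annulus is $0.325$, compared with $0.05$.

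The conclusion is insensitive to the rate formula. The newest SM prediction and world average [14] give an annulus inside (13). One can also use the higher-order formula in Eq. (26) of [15], adding the primed WCs to its quadratic terms. For F1 it gives

$$B/B_{\rm SM}\simeq1-5.05\,C_7^{\rm MSSM}+7.63\big[(C_7^{\rm MSSM})^2+C_7'^2\big],$$

which is an annulus with almost the same centre and radii $0.29$ and $0.36$.

Data not used in [1] restrict the WCs further. LHCb measures the ratio of right- to left-handed photon amplitudes to be $0.05\pm0.05$ [16], which gives roughly $|C'_7|\lesssim0.05$. This disfavours our extreme points, and also the value $-0.08$. Charmless decays constrain the accompanying $C_8^{(\prime)}$. Since F1 covers the whole square, it still realises every value of the two photon WCs that such data leave open there.

For the smaller values the relevant question is how heavy the sparticles may be. With $|x'|=0.535$, family F2 gives $|C'_7|=0.080$, $0.041$ and $0.020$ at $m=3.6$, $5.0$ and $7.0$ TeV. Both signs occur, and $C_7$ keeps its SM value.

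### Upper bound for arbitrary flavour mixing

Now consider any stable MSSM vacuum with $\tan\beta\ge3$ and $\|Y_U\|\le1$, and write $Y=\bar Y_D$. Assume $M_Q^2,M_U^2,M_D^2\ge M^2$ and $|M_{1,2,3}|,|\mu|\ge M$. Appendix C shows that (4) implies

$$|M_F|\,\Big\|\int_0^1dz\,w\,R_fX_fR_Q\Big\|\le\frac{r_f}{12M^2}\qquad\text{for } w=z^2(1-z)\ \text{ or }\ z(1-z)^2 .\tag{14}$$

No mixing pattern or mass splitting can therefore exceed the value that (4) allows for a degenerate spectrum.

We bound each loop in (9), quoting the pair $(|C_7^{(\prime)}|,|C_8^{(\prime)}|)$ in units of $N/M^2$.

- **Gluino with $X_D$.** Equations (10) and (14) give $g_s^2r_D\,(1/27,\ 5/36)$.
- **Bino with $X_D$.** Here $|n_Ln_R|=g'^2/9$, which gives $g'^2r_D\,(1/648,\ 1/216)$.
- **Higgsino with $X_U$.** The vertices are $Y_D$ and $Y_U$, and $(Q_S,Q_F)=(2/3,-1)$. This gives $Yr_U\,(5/72,\ 1/24)$.
- **Gaugino–higgsino mixing.** These loops give $Y\big((17g^2+g'^2)/72,\ (3g^2+g'^2)/24\big)$, as we now show.

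Let $\Delta_1=zs+(1-z)M_i^2$ and $\Delta_2=zs+(1-z)\mu^2$, where $M_i$ is the gaugino mass. Let $\hat gv$ be the strength of the mixing. To first order in $v$, the factor $M_F/[zs+(1-z)M_F^2]$ in (9) becomes

$$\hat gv\,\frac{zs\cos\beta\pm(1-z)M_i\mu\sin\beta}{\Delta_1\Delta_2}.$$

By the Cauchy–Schwarz inequality its magnitude is at most

$$\hat gv/\sqrt{\Delta_1\Delta_2}\le\hat gv/M^2.\tag{15}$$

This holds for every squark mass eigenvalue, and hence in operator norm. The product of $\hat g$ and the gaugino vertex is $g^2$ for the charged wino and $g^2/2$ for the neutral wino. It is $g'^2/2$ for the two bino diagrams together. The integrals $\int z(1-z)\,dz=1/6$ and $\int(1-z)^2dz=1/3$ then give the stated pair.

We add the four contributions and evolve them with (11). The coefficients decrease slowly with $M$, so their values at 3.6 TeV apply to all larger $M$:

$$|C_7^{\rm MSSM}(\mu_b)|,\ |C'_7(\mu_b)|\le\Big(\frac{\rm TeV}{M}\Big)^2\times\begin{cases}1.45&\text{gluino loop, }Y=0.1,\\2.3&\text{all four, }Y=0.1,\\10.3&\text{all four, }Y=1.\end{cases}\tag{16}$$

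The charged-Higgs loop involves no sparticle and is not included in (16).

Table 3 compares these bounds with F2, which has $\|Y_D\|\le0.1$ for $\tan\beta\le7$. For such Yukawa couplings the mass reach of the gluino loop is fixed to about 20%. We do not claim that the bounds are saturated.

*Table 3. Squark and gluino mass attained by F2, and upper limits on $M$ from (16), in TeV.*

| $\lvert C'_7\rvert$ | Attained | Gluino loop, $Y=0.1$ | All four, $Y=0.1$ | All four, $Y=1$ |
|---|---|---|---|---|
| 0.08 | 3.6 | 4.3 | 5.4 | 11.4 |
| 0.04 | 5.0 | 6.1 | 7.6 | 16.1 |
| 0.02 | 7.0 | 8.6 | 10.8 | 22.7 |

All these numbers carry the usual LO uncertainty. Our families also need fine-tuning to keep $m\ll\Lambda$. Loop corrections to the potential and to the gluino couplings, which contain $\ln(\Lambda/m)$, are not included.

## 5 Conclusions

We have studied $C_7(\mu_b)$ and $C'_7(\mu_b)$ at LO in the MSSM with general QFV and a stable vacuum. Our findings are:

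- The extreme values of [1] are not limits of the model. Under the same constraints, the MSSM fills the half annulus $C_7\le0$ allowed by $B(B\to X_s\gamma)$, up to $|C'_7|=0.346$.
- The value $|C'_7|=0.08$ is possible with squarks and gluino at 3.6 TeV, and $0.04$ with them at 5 TeV.
- If the loops in (16) produce $|C'_7|=0.04$ with Yukawa couplings up to one, some squark, gaugino or higgsino mass parameter lies below about 16 TeV.

A deviation at Belle II or LHCb would thus be compatible with coloured sparticles beyond the reach of the LHC. It would also bound their mass scale, or that of the electroweak gauginos and higgsinos, from above.

## Appendix A: Theoretical and experimental constraints

We go through the constraints of [1] for the families of Table 1. The checks of meson mixing, rare decays and Higgs properties are analytic estimates.

**Trilinear couplings.** We have $T_D=(A+\mu\tan\beta)Y_D$. In a basis with diagonal $Y_D$, this gives $|T_{Dij}|\le(\|A\|+\mu\tan\beta)Y_{Dj}<m_A\sin\beta\,Y_{Dj}$. The down-type conditions of [6] used in [1] follow. The up-type conditions hold because $T_U=\mu\cot\beta\,Y_U$ and $\mu\ll\Lambda$.

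**LHC limits.** The lightest neutralino has mass $0.95m>1.55$ TeV, where none of the sparticle limits of [1] applies. All squarks are heavier than $0.97m$. The additional Higgs bosons lie above $10^3$ TeV.

**Other contributions to the WCs.** The higgsino loop with $X_U$ vanishes, and the bino loop is about 0.5% of the gluino loop. The gaugino–higgsino loops involve $|(Y_D)_{23}|\le0.09|x'|$ or $|(Y_D)_{32}|\le0.09|x|$. In (15), $\sqrt{\Delta_1\Delta_2}$ is at least $100m^2(1-z)$ for the wino and $9.5m^2\sqrt{1-z}$ for the bino. These loops therefore contribute less than 0.4%.

**$B\to X_s\ell^+\ell^-$.** With $\hat s=q^2/m_b^2$, the LO spectrum is proportional to [12]

$$(1-\hat s)^2\big[(1+2\hat s)(C_9^2+C_{10}^2)+4(1+2/\hat s)(C_7^2+C_7'^2)+12C_7C_9\big].$$

The coefficients $C_9\simeq4.3$ and $C_{10}\simeq-4.2$ are essentially unchanged. Integrating over $1\le q^2/{\rm GeV}^2\le6$ with $m_b=4.8$ GeV gives $7.29+11.75(C_7^2+C_7'^2)+8.10\,C_7$.

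On the half annulus this lies between $1.0$ and $1.48$ times its SM value. The branching ratio thus lies between $1.6\times10^{-6}$ and $2.4\times10^{-6}$, inside the window $(0.69\text{–}2.57)\times10^{-6}$.

**$\Delta M_{B_s}$.** The matrices $M_Q^2$ and $M_D^2$ are flavour blind, so the gluino boxes need two insertions of $X_D$. The magnitudes of their coefficients [3] sum to at most $0.16\,\alpha_s^2(0.535)^2v^2/m^4<1.4\times10^{-12}\ {\rm GeV}^{-2}$. The SM coefficient is $7\times10^{-11}\ {\rm GeV}^{-2}$. Even a tenfold enhancement from running and matrix elements stays inside the allowed $\pm30\%$.

**Other meson data.** Heavy-Higgs exchange decouples. The induced $Zbs$ coupling is of order $(\alpha_s/4\pi)\,|x_s|\max(|x|,|x'|)\,v^2/m^2\lesssim4\times10^{-6}$, about 1% of the SM one. There is no new QFV in the first generation. Hence $B_s\to\mu^+\mu^-$, $B^+\to\tau^+\nu$ and the kaon observables change at most at the per-cent level.

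**Higgs couplings and $\Delta\rho$.** The couplings change by $O(v^2/m^2)\lesssim1\%$, and $\Delta\rho\sim10^{-5}$.

**Higgs mass.** We match the quartic coupling $\lambda_H|H|^4$ at $\sqrt{m\Lambda}=80$ TeV. At this scale the one-loop stop logarithms of order $y_t^4$ cancel, by Eq. (10) of [17]. SM running [18] translates $m_{h^0}=125.09\pm3.48$ GeV into $\lambda_H\simeq0.05\pm0.01$.

The tree-level value $\lambda c^2$ rises from $0.042$ to $0.063$ as $\tan\beta$ goes from 3 to 10. Any remaining correction between $-0.02$ and $+0.018$ can therefore be absorbed in $\tan\beta$. We estimate these corrections to be of order $g^2y_t^2\ln(\Lambda/m)/16\pi^2\simeq0.01$. This points to $\tan\beta\approx4$. We have not computed the precise value, and neither (6) nor (12) depends on it.

## Appendix B: Proof of the sufficient condition

Fix an arbitrary field configuration. Choose the gauge $\Phi_1=(0,h\cos\beta)$ with $h\ge0$, and write $\Phi_2=(\varphi^+,\varphi^0)$, $Q=(u_L,d_L)$ and $L=(\nu,e_L)$.

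**F-terms.** Apply $|F|^2\ge2\,{\rm Re}\,f^\dagger F-|f|^2$ to the first two terms of (2), with $f=\mu\tan\beta\,\Phi_1$ and $f=\mu\cot\beta\,\Phi_2$ respectively. Their sum is at least

$$\mu^2(|\Phi_1|^2+|\Phi_2|^2)-\frac{\mu^2|\delta|^2}{\sin^2\beta}-2\mu\,{\rm Re}(\tan\beta\,\Phi_1^\dagger J_1+\cot\beta\,\Phi_2^\dagger J_2).$$

By (6), the up-squark and slepton cubic terms cancel against the soft ones. Put $\mathcal F=h\cos\beta\,Y_Dd_L$. Dropping $V_F'$ and using (3), we obtain

$$V\ge\Lambda^2|\delta|^2-\tfrac12c\,m_Z^2(|\Phi_2|^2-|\Phi_1|^2)+V_D+\sum_ff^\dagger M_f^2f+|\mathcal F|^2+2h\,{\rm Re}\,D^\dagger X_Dd_L .$$

**D-terms.** We keep only $V_D\ge g^2\sigma_3^2/8+g'^2\sigma_Y^2/8$, where

$$\sigma_3=|\varphi^0|^2-|\varphi^+|^2-h^2\cos^2\!\beta+|d_L|^2-|u_L|^2+|e_L|^2-|\nu|^2,$$

$$\sigma_Y=|\Phi_2|^2-h^2\cos^2\!\beta+\tfrac13|Q|^2+\tfrac23|D|^2-\tfrac43|U|^2-|L|^2+2|E|^2 .$$

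For every real $\xi$ we have $g^2\sigma^2/8\ge\xi\sigma-2\xi^2/g^2$. We use this with $\xi_3=a+g^2cv^2/4$ and $\xi_Y=b+g'^2cv^2/4$. In units where $m^2-m_Z^2/2=1$, we take

$$a=\min(3b,\,1+b/3),\qquad0\le b\le b_*=\tfrac32\|A\|^2 .$$

The coefficient of $|u_L|^2$ is then at least $1-a+b/3\ge0$. Moreover $a+b\le1+2\|A\|^2$, while (6) implies $\Lambda^2\ge2\|A\|^2+2m^2$. The coefficients of $|U|^2$, $|\nu|^2$, $|e_L|^2$, $|E|^2$ and $|\varphi^+|^2$ are therefore non-negative too.

We drop these terms and minimise over $\varphi^0$:

$$V-V_0\ge(a+b)(c_*h^2-cv^2)-\frac{2a^2}{g^2}-\frac{2b^2}{g'^2}+V_d,\tag{B.1}$$

$$V_d=(1+a+\tfrac b3)|d_L|^2+(1+\tfrac{2b}3)|D|^2+|\mathcal F|^2+2h\,{\rm Re}\,D^\dagger X_Dd_L,$$

$$c_*=c-\sin^2\!\beta\,\frac{a+b}{\Lambda^2+a+b}.$$

For $\tan\beta\ge3$ we have $\sin^2\beta\le9c/8$. Hence $c/c_*\le16/7$ always, and $c/c_*\le1.02$ when $a+b\le31$.

**Choice of $b$.** For $b>0$, the Higgs part of (B.1) is non-negative when $h\ge H(b)$, where

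$$H(b)^2=\frac1{c_*}\Big[cv^2+\frac{2a^2/g^2+2b^2/g'^2}{a+b}\Big].$$

This function is continuous and tends to $v$ as $b\to0$. We distinguish three cases.

*Case 1: $h\le v$.* Take $b=0$. The Higgs part vanishes, and $V_d\ge0$ because $\|X_D\|v<1$.

*Case 2: $h\ge H(b_*)$.* Take $b=b_*$. Since $hX_Dd_L=A\mathcal F$, the last two terms of $V_d$ are at least $-\|A\|^2|D|^2$. The term $\tfrac23b_*|D|^2$ compensates this, so $V_d\ge0$.

*Case 3: $v<h<H(b_*)$.* Choose $b$ with $H(b)=h$. It suffices to show $\|X_D\|^2h^2\le\Pi$, where $\Pi=(1+a+b/3)(1+2b/3)$. The hypotheses give $\|X_D\|^2\le0.36c$ and $0.36v^2\le0.005$. Therefore

$$\frac{\|X_D\|^2h^2}{\Pi}\le\frac c{c_*}\Big[\frac{0.005}\Pi+\frac{1.847}{\mathcal R}\Big],\qquad\mathcal R=\frac{(a+b)\,\Pi}{a^2+3b^2}.\tag{B.2}$$

For $b\le3/8$ we have $a=3b$, and $\mathcal R\ge1/(3b)+4/3>1.9$. For larger $b$, put $t=2b/3$. Then $a+b=1+2t$ and

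$$\mathcal R=\frac{2+7t+7t^2+2t^3}{1+t+7t^2}.$$

Clearly $\mathcal R\ge2t/7$. Also $\mathcal R\ge1.9$, since this is equivalent to $0.1+t(2t^2-6.3t+5.1)\ge0$ and the quadratic has negative discriminant.

For $t\le15$, including the first branch, (B.2) is at most $1.02\,(0.005+1.847/1.9)<1$. For $t\ge15$ it is at most $\frac{16}7(0.005/272+1.847\cdot\frac7{30})<1$.

Thus $V\ge V_0$ in all three cases. ∎

## Appendix C: Proof of the loop inequality

Set $M=1$ and $N_f=(1+M_f^2)/2$. For $s_1,s_2\ge1$ we have $(s_1+s_2)/2\le(1+s_1)(1+s_2)/4$. Hence (4) implies

$$|p^\dagger X_fq|\le r_f\,(p^\dagger N_fp)^{1/2}(q^\dagger N_Qq)^{1/2}.$$

This inequality is homogeneous, so it holds for all vectors. Apply it to $R_fp$ and $R_Qq$, use the Cauchy–Schwarz inequality in $z$, and diagonalise $M_f^2$ and $M_Q^2$. Equation (14) then follows from

$$\sqrt\gamma\;\frac{1+s}2\int_0^1\frac{12\,w\,dz}{\Delta^2}\le1,\qquad\Delta=zs+(1-z)\gamma,\qquad s\ge1,\quad\gamma=M_F^2\ge1 .\tag{C.1}$$

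For both weights, $12w$ is a probability density. Feynman's formula gives $\int12w\,\Delta^{-5}dz=s^{-3}\gamma^{-2}$ for $w=z^2(1-z)$, and $s^{-2}\gamma^{-3}$ for $w=z(1-z)^2$. By Jensen's inequality, the integral in (C.1) is at most $s^{-6/5}\gamma^{-4/5}$ and $s^{-4/5}\gamma^{-6/5}$, respectively.

This proves (C.1) for the first weight. It also proves it for the second weight when $s\le3$, because $(1+s)/2\le s^{4/5}$ there by concavity.

For the second weight and $s\ge3$, the Cauchy–Schwarz inequality gives

$$\int_0^1\frac{z(1-z)^2}{\Delta^2}dz\le\Big[\int_0^1z(1-z)^3dz\int_0^1\frac{z(1-z)}{\Delta^4}dz\Big]^{1/2}=\frac1{\sqrt{120}\,s\gamma}.$$

The left side of (C.1) is then at most $8/\sqrt{120}<1$. ∎
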